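\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[]{Maximizing the Neumann fundamental tone of a triangle with one trial function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Isoperimetric, free membrane, spectral gap.}
\subjclass[2020]{Primary 35P15. Secondary 35J20}

\begin{abstract}
We give a short proof of Laugesen and Siudeja's theorem that the equilateral triangle uniquely maximizes the first nonzero Neumann eigenvalue among triangles with given sum of squared side lengths, perimeter, or area.

One trial function serves for all triangles, no eigenfunction is computed, and the only numerical fact needed is $\pi>3$. The method also recovers their bounds for the isoperimetric excess and the harmonic mean.
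\end{abstract}

\maketitle

\section{\bf Introduction}

The first nonzero Neumann eigenvalue $\mu_1$ of a plane region sets the pitch of a free membrane, and the rate at which an insulated plate approaches uniform temperature. Szeg\H{o} \cite{S54} and Weinberger \cite{W56} showed that for given area it is largest on the disk. For triangles, Laugesen and Siudeja \cite{LS09} found that the area can be replaced by the sum $S^2$ of the squared side lengths:
\[
\text{$\mu_1 S^2$ is largest for the equilateral triangle.}
\]
The corresponding statements for perimeter and area follow at once.

Their proof starts from an explicit eigenfunction of the equilateral triangle and trigonometric integrals of it and its derivatives. That trial function fails for thin triangles, where a family of linear functions takes over. Three parabolas are then compared, to check that the two estimates together cover the two-parameter space of shapes.

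We remove both the trigonometric integrals and the division into cases. Every triangle arises from a unit equilateral triangle by stretching in two perpendicular directions, by factors $a\ge b$. We split a fundamental mode of the equilateral triangle into a linear part and a remainder, and weight these parts by $a^2$ and $b^2$. A few lines of calculation then give
\[
\mu_1 \le \frac{16\pi^2/9}{m^2a^2+(1-m^2)b^2},
\]
where $m^2$ is the fraction of the mode's energy carried by its linear part. Since $S^2=\frac32(a^2+b^2)$, the theorem comes down to this:
\[
\text{the linear part carries more than half of the energy.}
\]
That is forced by the gap in the spectrum of the equilateral triangle. The whole proof, including a derivation of the gap, is in Sections~\ref{equilateral} and \ref{pr:main}. The later sections give further applications.

Several ingredients are borrowed. Transplanted eigenfunctions and linear functions are used, separately, in \cite{LS09}. Averaging over the rotations of the equilateral triangle is the method of \cite{LS11}. Bounding the overlap with an eigenspace by means of a spectral gap is a standard device, going back to Eckart \cite{E30}. Treating the mean of a gradient exactly, while comparing its fluctuation with an isotropic medium, is an idea familiar from the Hashin--Shtrikman bounds for composites \cite{HS62}.

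The closest recent work is by Dai and Sun \cite{DS26}, who add polynomial corrections to the equilateral eigenfunctions. With a six-dimensional trial space and a separate treatment of thin triangles, they prove the conjectures in \cite{LS09} on the harmonic and geometric means of $\mu_1$ and $\mu_2$. Their theorem implies the perimeter bound on $\mu_1$, though not the bound with $S^2$. The area bound has been extended to convex quadrilaterals by Endo and Osting \cite{EO26}, and to $n$-gons by Luo and Xie \cite{LX26}. None of these results is used below.

\section{\bf Notation}

Let $0=\mu_0<\mu_1\le\mu_2\le\cdots$ be the Neumann eigenvalues of a triangle $T$. An eigenfunction $u$ with eigenvalue $\mu$ satisfies
\[
\int_T\nabla u\cdot\nabla v\,dA=\mu\int_T uv\,dA\qquad\text{for all } v\in H^1(T).
\]
By Rayleigh's Principle, the \textbf{fundamental tone} $\mu_1$ is the least value of $\int_T|\nabla v|^2\,dA\big/\int_Tv^2\,dA$ over nonzero functions of mean zero.

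The geometric quantities are:
\begin{itemize}
\item[] $l_1\ge l_2\ge l_3$, the side lengths, and $A$, the area,
\item[] $L=l_1+l_2+l_3$ and $S^2=l_1^2+l_2^2+l_3^2$.
\end{itemize}
Heron's formula and the arithmetic--geometric mean inequality give $16A^2=L\prod_i(L-2l_i)\le L^4/27$. Together with Cauchy--Schwarz, this yields the classical inequalities
\begin{equation}\label{geom}
12\sqrt3\,A\le L^2\le 3S^2 .
\end{equation}

Throughout, $E$ is an equilateral triangle of side $1$ with centroid at the origin, \emph{in any orientation}. We write $\av{f}$ for the mean value of $f$ over $E$, and put
\[
\nu=\frac{16\pi^2}{9}.
\]

\section{\bf Upper bounds on the fundamental tone}

Here is the main theorem of Laugesen and Siudeja \cite[Theorem~3.1]{LS09}.

\begin{theorem}\label{th:main}
Every triangle satisfies
\[
\mu_1S^2\le\frac{16\pi^2}{3},\qquad \mu_1L^2\le16\pi^2,\qquad \mu_1A\le\frac{4\pi^2}{3\sqrt3}.
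\]
Each inequality is an equality for equilateral triangles, and is strict for all others.
\end{theorem}

The proof gives a stability term at no extra cost:
\begin{equation}\label{stable}
\mu_1S^2\,(1+c\eps)\le\frac{16\pi^2}{3},
\end{equation}
where $\eps=\sqrt{1-48A^2/S^4}$ and $c=2(\pi^2/9-1)\simeq0.193$.

This extra term leads to a short proof of the strongest bound on $\mu_1$ in their paper \cite[Theorem~3.3]{LS09}. Let $j_{0,1}\simeq2.4048$ be the first positive zero of the Bessel function $J_0$, and let ${\mathcal E}_T=L^2/(12\sqrt3)-A\ge0$ be the triangular isoperimetric excess.

\begin{theorem}\label{th:excess}
Every triangle satisfies
\[
\mu_1\Big(A+\frac{\pi^2}{j_{0,1}^2}\,{\mathcal E}_T\Big)\le\frac{4\pi^2}{3\sqrt3},
\]
with equality exactly for equilateral triangles. Equality is also approached by obtuse isosceles triangles collapsing to a segment.
\end{theorem}

A pair of trial functions of the same kind handles the harmonic mean $H(\mu_1,\mu_2)=2/(\mu_1^{-1}+\mu_2^{-1})$, as in \cite[Theorem~3.4]{LS09}.

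\begin{theorem}\label{th:harm}
Every triangle satisfies
\[
H(\mu_1,\mu_2)\,A\le\frac{4\pi^2}{3\sqrt3},
\]
with equality exactly for equilateral triangles.
\end{theorem}

We do not revisit their bound on the arithmetic mean, whose proof is already short.

\section{\bf The equilateral triangle}\label{equilateral}

\subsection{The spectral gap}
The spectrum of $E$ is classical; see Pinsky \cite{P80} or McCartin \cite{M02}. We need only one consequence of it, for which we recall the usual reflection argument.

First note that for every angle $\theta$,
\begin{equation}\label{frame}
\sum_{j=0}^2\cos^2(\theta+2\pi j/3)=\sum_{j=0}^2\sin^2(\theta+2\pi j/3)=\frac32 .
\end{equation}
The mean of a quadratic polynomial over a triangle equals its mean over the three midpoints of the sides. The midpoints for $E$ lie at distance $1/\sqrt{12}$ from the origin, so \eqref{frame} gives
\begin{equation}\label{moment}
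\av{x}=0,\qquad \av{x^2}=\frac1{24}.
\end{equation}

\begin{lemma}\label{le:gap}
The fundamental tone of $E$ is $\nu$, and every larger eigenvalue is at least $3\nu$.
\end{lemma}

\begin{proof}
Repeated reflection of $E$ in its sides tiles the plane. An eigenfunction extends by even reflection to a weak solution of $-\Delta u=\mu u$ on ${\mathbb R}^2$. Parallel lines of the tiling are $\sqrt3/2$ apart, so the extension has two periods of length $\sqrt3$ at an angle of $60^\circ$. Its Fourier frequencies therefore lie in a hexagonal lattice with spacing $4\pi/3$, and so
\[
\mu=\nu\,(j^2+jk+k^2)\qquad\text{for some integers } j,k.
\]
The factor in parentheses is congruent to $(j-k)^2$ modulo $3$, and hence is never $2$. Finally, the trial function $x$ shows that $\mu_1(E)\le24<3\nu$. Thus $\mu_1(E)=\nu$.
\end{proof}

\subsection{The linear part of a fundamental mode}

\begin{lemma}\label{le:half}
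There is an eigenfunction $u$ of $E$ with eigenvalue $\nu$ and $\av{|\nabla u|^2}=1$, for which $m=\av{u_x}$ satisfies
\[
m^2\ge\frac{\pi^2}{9}-\frac12>\frac12 .
\]
\end{lemma}

\begin{proof}
Project $x$ onto the $\nu$-eigenspace. This writes $x=mu+r$, where $m$ is a number, $u$ is a $\nu$-eigenfunction with $\av{|\nabla u|^2}=1$, and $r$ is orthogonal to the eigenspace and to constants. Since $\av{\nabla u\cdot\nabla r}=\nu\av{ur}=0$, we have
\[
m=\av{\nabla u\cdot\nabla x}=\av{u_x}\qquad\text{and}\qquad\av{|\nabla r|^2}=1-m^2 .
\]
By \eqref{moment} and Lemma~\ref{le:gap},
\[
\frac1{24}=m^2\av{u^2}+\av{r^2}\le\frac{m^2}{\nu}+\frac{1-m^2}{3\nu}.
\]
That is, $m^2\ge\nu/16-1/2=\pi^2/9-1/2$, which exceeds $1/2$ because $\pi>3$.
\end{proof}

\section{\bf Proof of Theorem~\ref{th:main}}\label{pr:main}

The triangle $T$ is an affine image of an equilateral one. By the singular value decomposition, after a rigid motion we have
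\[
T=\{(ax,by):(x,y)\in E\},\qquad a\ge b>0,
\]
for a suitable orientation of $E$. Applying \eqref{frame} to the three side vectors gives $S^2=\frac32(a^2+b^2)$. Rayleigh's Principle, pulled back to $E$, says
\[
\mu_1\le\frac{Q[v]}{\av{v^2}},\qquad\text{where}\quad Q[v]=\frac{\av{v_x^2}}{a^2}+\frac{\av{v_y^2}}{b^2},
\]
for every nonzero $v\in H^1(E)$ of mean zero.

Take $u$ and $m$ from Lemma~\ref{le:half}, and write $u=mx+w$. Then $\av{w_x}=0$, and so $\av{|\nabla w|^2}=1-m^2$. Our trial function is
\[
v=a^2mx+b^2w .
\]
It has mean zero, since $x$ and $u$ do. Put $N=m^2a^2+(1-m^2)b^2$. Because $\av{w_x}=0$ and $b\le a$,
\[
Q[v]=a^2m^2+\frac{b^4}{a^2}\av{w_x^2}+b^2\av{w_y^2}\le N .
\]
Also $\nu\av{uv}=\av{\nabla u\cdot\nabla v}=N$ and $\av{u^2}=1/\nu$, so Cauchy--Schwarz gives
\[
\av{v^2}\ge\frac{\av{uv}^2}{\av{u^2}}=\frac{N^2}{\nu}.
\]
Therefore
\begin{equation}\label{key}
\mu_1\le\frac{\nu}{N}.
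\end{equation}
Since $m^2>1/2$,
\begin{equation}\label{N}
N=\frac{a^2+b^2}{2}+\Big(m^2-\frac12\Big)(a^2-b^2)\ge\frac{S^2}{3},
\end{equation}
with strict inequality unless $a=b$.

Hence $\mu_1S^2<3\nu=16\pi^2/3$ for every non-equilateral triangle, and the strict bounds for $L$ and $A$ follow from \eqref{geom}. On $E$ itself all three bounds are equalities, because $\mu_1=\nu$, $S^2=L=3$ and $A=\sqrt3/4$. The theorem is proved.

\vspace{6pt}
To obtain \eqref{stable}, observe that $A=\sqrt3\,ab/4$, whence $\eps=(a^2-b^2)/(a^2+b^2)$. Inserting $m^2-1/2\ge\pi^2/9-1$ into \eqref{N} gives $N\ge(1+c\eps)S^2/3$.

\section{\bf Proof of Theorem~\ref{th:excess}}

Write $\delta=\pi^2/j_{0,1}^2\simeq1.7066$, so that $5/3<\delta<12/7$. Let $\alpha_i$ be the angle opposite $l_i$. As in \cite{LS09}, we call on Cheng's inequality \cite[Theorem~2.1]{C75}: a convex plane domain of diameter $D$ has $\mu_1D^2\le4j_{0,1}^2$.

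Suppose first that $\alpha_1\ge\pi/2$. The law of cosines gives $L(L-2l_1)=4A\cot(\alpha_1/2)\le4A$. Since $2l_1<L$, it follows that
\[
L^2-4l_1^2<2L(L-2l_1)\le8A .
\]
Using $8/(12\sqrt3)<2/5$ and $\delta>5/3$, we get
\[
A+\delta{\mathcal E}_T<\frac{\delta l_1^2}{3\sqrt3}+\Big(1-\frac35\delta\Big)A<\frac{\delta l_1^2}{3\sqrt3}.
\]
Cheng's inequality with $D=l_1$ now gives the strict bound.

Next suppose the triangle is acute. We use the Finsler--Hadwiger identity
\[
L^2-2S^2=\sum_i\big(l_i^2-(l_j-l_k)^2\big)=4A\sum_i\tan(\alpha_i/2),
\]
in which $\{i,j,k\}=\{1,2,3\}$. By convexity $\tan(\alpha_i/2)\le2\alpha_i/\pi$, and so $L^2\le2S^2+8A$. Rescale to make $S^2=3$, and put $t=\sqrt{1-\eps^2}=4A/\sqrt3$. Then $L^2\le\min(9,\,6+2\sqrt3\,t)$. Since $\delta<12/7$ and ${\mathcal E}_T\ge0$,
\[
\frac4{\sqrt3}(A+\delta{\mathcal E}_T)\le\frac{4L^2-15t}{21}\le\Phi(\eps),
\]
where
\[
\Phi(\eps)=
\begin{cases}
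(12-5t)/7, & 0\le\eps\le1/2,\\[2pt]
\big(24-(15-8\sqrt3)\,t\big)/21, & 1/2\le\eps\le1 .
\end{cases}
\]
The two formulas agree at $\eps=1/2$. Each is convex in $\eps$, because $t$ is concave and $15>8\sqrt3$. At the endpoints,
\[
\Phi(0)=1,\qquad\Phi(\tfrac12)=\frac{24-5\sqrt3}{14}<1.096<\frac{\pi^2}{9}=1+\frac c2,\qquad\Phi(1)=\frac87<1+c .
\]
Hence $\Phi(\eps)<1+c\eps$ for $\eps>0$. For a non-equilateral acute triangle, \eqref{stable} therefore gives $\mu_1(A+\delta{\mathcal E}_T)<\sqrt3\,\nu/4=4\pi^2/(3\sqrt3)$.

Equilateral triangles give equality, as their excess vanishes. For obtuse isosceles triangles collapsing to a segment of length $D$, one has $A\to0$, $L\to2D$ and $\mu_1D^2\to4j_{0,1}^2$, the last by \cite[Proposition~3.6]{LS10}. Thus equality holds in the limit.

\section{\bf Proof of Theorem~\ref{th:harm}}

Keep the notation of Section~\ref{pr:main}. Let $mu_1$ and $mu_2$ be the projections of $x$ and $y$ onto the $\nu$-eigenspace, so that $u_1=u$. Projection commutes with the rotation $\rho$ by $2\pi/3$. Hence the Jacobian matrix $J$ of $(u_1,u_2)$ satisfies $J\circ\rho=\rho J\rho^{-1}$. The symmetric matrices $\av{JJ^T}$ and $\av{J^TJ}$ thus commute with $\rho$, and so are scalar. They have the same trace, and $\av{|\nabla u_1|^2}=1$, so both equal the identity $I$.

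In particular $\nu\av{u_iu_j}=\delta_{ij}$. Testing the eigenvalue equation for $u_i$ against $x$ and $y$ then shows $\av{J}=mI$. Consequently $w_1=u_1-mx$ and $w_2=u_2-my$ have gradients of mean zero, and
\[
\sum_i\av{(w_i)_x^2}=\sum_i\av{(w_i)_y^2}=1-m^2 .
\]
Let $h=H(a^2,b^2)$, and take the trial functions
\[
v_1=a^2mx+hw_1,\qquad v_2=b^2my+hw_2 .
\]
Since $h(a^{-2}+b^{-2})=2$, the identities above give
\[
\nu\sum_i\av{u_iv_i}=\sum_iQ[v_i]=K,\qquad\text{where}\quad K=m^2(a^2+b^2)+2(1-m^2)h .
\]

Let $\phi_1,\phi_2,\dots$ be the nonconstant eigenfunctions of $T$, pulled back to $E$ and orthonormal there. Expanding $u_i$ and $v_i$ in this basis and completing the square, we find
\[
\frac K\nu=\sum_i\Big(2\av{u_iv_i}-\frac{Q[v_i]}{\nu}\Big)\le\sum_{k\ge1}\frac{\nu\av{u_1\phi_k}^2+\nu\av{u_2\phi_k}^2}{\mu_k}\le\frac1{\mu_1}+\frac1{\mu_2}.
\]
The last step holds because the numerators lie in $[0,1]$ and sum to $2$. Now $m^2>1/2$ and $h\le(a^2+b^2)/2$, so
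\[
\frac{\nu}{H(\mu_1,\mu_2)}\ge\frac K2\ge\frac12\Big(\frac{a^2+b^2}{2}+h\Big)\ge\sqrt{\frac{a^2+b^2}{2}\,h}=ab=\frac{4A}{\sqrt3}.
\]
This is the desired bound, and it is strict unless $a=b$. Equality holds on $E$, because $u_1$ and $u_2$ are independent eigenfunctions with eigenvalue $\nu$.

\section{\bf Discussion, and an open problem}

The derivation of \eqref{key} made no use of the shape of $E$. It applies to any bounded Lipschitz domain with centroid at the origin, and any nonconstant eigenfunction.

For example, take the unit square $|\xi|,|\eta|<1/2$, rotated so that $x=\xi\cos\theta+\eta\sin\theta$. The eigenfunction
\[
u=\frac{\sqrt2}{\pi}(\cos\theta\,\sin\pi\xi+\sin\theta\,\sin\pi\eta)
\]
has eigenvalue $\pi^2$ and $m^2=8/\pi^2>1/2$. The stretched square is a parallelogram whose four squared sides add up to $2(a^2+b^2)$, so that $L^2\le8(a^2+b^2)$. Hence $\mu_1L^2\le16\pi^2$ for all parallelograms, with equality only for squares. This recovers a theorem of Henrot, Lemenant and Lucardesi \cite{HLL22} and of L\'ena and Rohleder \cite{LR23}.

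We made no attempt to optimize the stability term.

\begin{problem}
What is the largest constant $c$ for which \eqref{stable} holds for all triangles?
\end{problem}

Collapsing obtuse isosceles triangles have $\eps\to1$ and $\mu_1S^2\to6j_{0,1}^2$. The answer is therefore at most $8\pi^2/(9j_{0,1}^2)-1\simeq0.517$.

\begin{thebibliography}{99}

\bibitem{C75} S. Y. Cheng, \emph{Eigenvalue comparison theorems and its geometric applications}, Math. Z. 143 (1975), 289--297.

\bibitem{DS26} G. Dai and Y. Sun, \emph{Sharp Neumann eigenvalue means on triangles}, arXiv:2609.38953.

\bibitem{E30} C. Eckart, \emph{The theory and calculation of screening constants}, Phys. Rev. 36 (1930), 878--892.

\bibitem{EO26} R. Endo and B. Osting, \emph{Maximizing the fundamental Laplace--Neumann eigenvalue on quadrilaterals}, arXiv:2609.02784.

\bibitem{HS62} Z. Hashin and S. Shtrikman, \emph{A variational approach to the theory of the effective magnetic permeability of multiphase materials}, J. Appl. Phys. 33 (1962), 3125--3131.

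\bibitem{HLL22} A. Henrot, A. Lemenant and I. Lucardesi, \emph{An isoperimetric problem with two distinct solutions}, arXiv:2210.17225.

\bibitem{LS09} R. S. Laugesen and B. A. Siudeja, \emph{Maximizing Neumann fundamental tones of triangles}, J. Math. Phys. 50 (2009), 112903; arXiv:0907.1562.

\bibitem{LS10} R. S. Laugesen and B. A. Siudeja, \emph{Minimizing Neumann fundamental tones of triangles: an optimal Poincar\'e inequality}, J. Differential Equations 249 (2010), 118--135; arXiv:0907.1552.

\bibitem{LS11} R. S. Laugesen and B. A. Siudeja, \emph{Sums of Laplace eigenvalues---rotationally symmetric maximizers in the plane}, J. Funct. Anal. 260 (2011), 1795--1823.

\bibitem{LR23} C. L\'ena and J. Rohleder, \emph{Estimates for the lowest Neumann eigenvalues of parallelograms and domains of constant width}, arXiv:2305.11799.

\bibitem{LX26} S. Luo and B. Xie, \emph{The regular $N$-gon maximizes first positive Neumann eigenvalue among simple polygons with at most $N$ sides and fixed area}, arXiv:2611.26729.

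\bibitem{M02} B. J. McCartin, \emph{Eigenstructure of the equilateral triangle. II. The Neumann problem}, Math. Probl. Eng. 8 (2002), 517--539.

\bibitem{P80} M. A. Pinsky, \emph{The eigenvalues of an equilateral triangle}, SIAM J. Math. Anal. 11 (1980), 819--827.

\bibitem{S54} G. Szeg\H{o}, \emph{Inequalities for certain eigenvalues of a membrane of given area}, J. Rational Mech. Anal. 3 (1954), 343--356.

\bibitem{W56} H. F. Weinberger, \emph{An isoperimetric inequality for the $N$-dimensional free membrane problem}, J. Rational Mech. Anal. 5 (1956), 633--636.

\end{thebibliography}

\end{document}
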